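\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[The joint range of two centers of mass]{The joint range of the centers of mass of a convex body and its boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For convex bodies contained in a slab in $\R^n$, we determine, up to its boundary, the set of possible pairs of heights of the center of mass of the body and the center of mass of its boundary. The known sharp bound for the distance between these points in terms of the width corresponds to one pair of support lines of this set. We also show that, in every dimension, the mean of a non-negative concave function over the boundary is at most $\frac32$ times its mean over the body, and that the planar bound of $\frac16$ of the width can be lowered by $\frac14$ of the ratio of the area to the perimeter. The constants $\frac32$ and $\frac14$ are optimal.
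\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a convex body, and let $c(\Omega)$ and $c(\partial\Omega)$ be the centers of mass of its volume and of its surface area. If the position of one of these points is known, where can the other one be?

The question about their largest distance goes back to \cite[A25]{CFG}. In terms of the width $w_\Omega(\theta)$ in the direction of a unit vector $\theta$, the answer is
\begin{equation}\label{known}
|\langle c(\partial\Omega)-c(\Omega),\theta\rangle|\le D_n\,w_\Omega(\theta).
\end{equation}
Nazarov, Ryabogin, and Yaskin \cite{NRY} proved this for $n=2$, with $D_2=\frac16$, and conjectured the general case, which was recently settled by Myroshnychenko, Ryabogin, Tatarko, and Yaskin \cite{MRTY}. The optimal constant, which first appeared in \cite{MTY}, is $D_n=\sup_{z\ge0}(a_z-b_z)$, where
$$
a_z=\frac{m_2(z)}{m_1(z)},\qquad b_z=\frac{m_1(z)}{m_0(z)},\qquad m_j(z)=\int_0^1t^j(1-t+zt)^{n-2}\,dt .
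$$

Here we find the whole range of positions of the two points. Define
$$
\Psi(s)=\begin{cases}
\frac{2n}{n+1}\,s,&0\le s\le\frac1n,\\[2pt]
a_z,& s=b_z\in[\frac1n,\frac12],\quad 0\le z\le1,\\[2pt]
\frac{1+2s}{3},&s\ge\frac12 .
\end{cases}
$$
The middle piece is a single point for $n=2$ and equals $1-\frac1{6s}$ for $n=3$. Write
$$
a=\langle c(\Omega),e_1\rangle,\qquad b=\langle c(\partial\Omega),e_1\rangle,\qquad \delta=\frac{|\Omega|}{|\partial\Omega|},
$$
where $|\Omega|$ is the volume and $|\partial\Omega|$ is the surface area. Our main result is that \emph{every convex body contained in the slab $\{0\le x_1\le1\}$ satisfies}
\begin{equation}\label{main}
a\le\frac1{2\delta}\int_{b-\delta}^{b+\delta}\Psi(s)\,ds\le\Psi(b).
\end{equation}
Applying this also to the reflected body, we get
\begin{equation}\label{range}
1-\Psi(1-b)\le a\le\Psi(b).
\end{equation}
\emph{Conversely, every pair $(b,a)\in(0,1)^2$ for which both inequalities in \eqref{range} are strict comes from a convex body in the slab.}

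Since $\Psi(s)-s$ is largest on the middle piece, \eqref{range} implies \eqref{known}. In fact, \eqref{main} allows one to subtract $c_n\delta^2/w_\Omega(\theta)$, with some $c_n>0$, from the right-hand side of \eqref{known}. The two linear pieces of $\Psi$ show that \emph{for every convex body}
\begin{equation}\label{segment}
c(\Omega)+t\bigl(c(\partial\Omega)-c(\Omega)\bigr)\in\Omega\qquad\text{whenever}\quad -2\le t\le\frac{2n}{n-1},
\end{equation}
\emph{and this interval cannot be enlarged.} For a triangle, its ends give the incenter and the Nagel point. In comparison, \eqref{known} and the classical bound $\frac{w_\Omega(\theta)}{n+1}$ for the distance from $c(\Omega)$ to a support hyperplane give \eqref{segment} only for $|t|\le\frac1{(n+1)D_n}$, an interval that shrinks to a point as $n\to\infty$.

The case $t=-2$ of \eqref{segment} is an inequality for non-negative affine functions. We extend it to all concave functions: \emph{if $\psi\ge0$ is continuous and concave on a convex body $\Omega\subset\R^n$, then}
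\begin{equation}\label{HH}
\frac1{|\partial\Omega|}\int_{\partial\Omega}\psi\le\frac32\cdot\frac1{|\Omega|}\int_\Omega\psi ,
\end{equation}
\emph{and $\frac32$ is optimal for each $n\ge2$.} This is a counterpart of the Hermite--Hadamard inequalities studied by Steinerberger \cite{S} and Larson \cite{L}, in which the mean of a non-negative convex or subharmonic function over $\Omega$ is bounded by a multiple of its mean over $\partial\Omega$. For subharmonic functions, the sharp factor is $n$ \cite{L}.

Finally, we add a sharp linear term to the inequality of \cite{NRY}: \emph{for every planar convex body and every direction $\theta$,}
\begin{equation}\label{plane}
|\langle c(\partial\Omega)-c(\Omega),\theta\rangle|\le\frac16\,w_\Omega(\theta)-\frac14\cdot\frac{\mathrm{Area}(\Omega)}{\mathrm{length}(\partial\Omega)},
\end{equation}
\emph{and $\frac14$ cannot be replaced by a larger number.}

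We follow \cite{MRTY} in reducing the problem to one dimension by means of parallel chords and localization. The main new ingredients are the concavity of $\Psi$, a variational argument that works for this non-linear bound, and a weighted symmetrization of a double integral, which gives \eqref{HH}.

\section{Examples}

We use the wedges from \cite{MTY,MRTY}. For $z\in[0,1]$ and $\varepsilon>0$, let
$$
W_{z,\varepsilon}=\{(t,y,r)\in\R\times\R^{n-2}\times\R:\ 0\le t\le1,\ \|y\|_\infty\le1-t+zt,\ 0\le r\le\varepsilon t\}.
$$
This body has $a=a_z$. The facets other than $r=0$ and $r=\varepsilon t$ have total area $O(\varepsilon)$, so its value of $b$, which we denote by $b_{z,\varepsilon}$, tends to $b_z$ as $\varepsilon\to0$.

Suppose that $0<b<a<\Psi(b)$ and $b<1$. Then $(b,a)$ is an interior point of the triangle with vertices $(0,0)$, $(1,1)$, $(b_z,a_z)$, where $z=0$ if $b\le\frac1n$, $z=1$ if $b\ge\frac12$, and $b_z=b$ otherwise. Hence, for small $\varepsilon$,
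$$
(b,a)=\lambda(b_{z,\varepsilon},a_z)+\mu(1,1),\qquad \lambda,\mu>0,\quad\lambda+\mu<1.
$$
The body $\lambda W_{z,\varepsilon}+\mu e_1$ lies in the slab and realizes $(b,a)$. Pairs with $a<b$ are obtained by reflection, and pairs with $a=b$ come from small balls. This proves the converse to \eqref{range}.

We have $(b_0,a_0)=(\frac1n,\frac2{n+1})$ and $(b_1,a_1)=(\frac12,\frac23)$. Thus $a_0+t(b_0-a_0)<0$ for $t>\frac{2n}{n-1}$, and $a_1+t(b_1-a_1)>1$ for $t<-2$, so the interval in \eqref{segment} is the largest possible. The means of $\psi=1-x_1$ over $\partial W_{1,\varepsilon}$ and $W_{1,\varepsilon}$ tend to $\frac12$ and $\frac13$, so \eqref{HH} is sharp.

For \eqref{plane}, take the trapezoid with vertices $(0,0)$, $(1,0)$, $(1,R)$, $(0,3R)$ and $\theta=e_1$. Here $a=\frac5{12}$, while $b\to\frac13$ and $\delta\to\frac13$ as $R\to\infty$. Both sides of \eqref{plane} tend to $\frac1{12}$, so $\frac14$ cannot be increased.

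\section{Outline of the proofs of the upper bounds}

We first recall the decomposition into chords used in \cite{MRTY}. Let $u$ be a unit vector with $u_1\ne0$, let $\Pi_u$ be the relative interior of the projection of $\Omega$ to $u^\perp$, and let $\E_u$ denote the mean over $\Pi_u$. For $y\in\Pi_u$, let $x^-(y)$ and $x^+(y)$ be the ends of the chord $\Omega\cap(y+\R u)$, labeled so that their first coordinates $g(y)$ and $f(y)$ satisfy $g<f$. The function $g$ is convex, $f$ is concave, and the chord has length $(f-g)/|u_1|$. Therefore
\begin{equation}\label{a}
a=\frac{\E_uf^2-\E_ug^2}{2(\E_uf-\E_ug)},\qquad \E_u(f-g)=\frac{|u_1|\,|\Omega|}{|\Pi_u|}.
\end{equation}
If $\nu$ is the outer unit normal and $\psi$ is continuous, then
$$
\int_{\partial\Omega}\psi\,|\langle\nu,u\rangle|=\int_{\Pi_u}\bigl(\psi(x^+)+\psi(x^-)\bigr).
$$
Integrate this in $u$ and put $C=\int_{S^{n-1}}|u_1|\,du$. We find that $d\sigma(u)=\frac{2|\Pi_u|}{C|\partial\Omega|}\,du$ is a probability measure on the sphere and that
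\begin{equation}\label{cauchy}
\frac1{|\partial\Omega|}\int_{\partial\Omega}\psi=\int\E_u\frac{\psi(x^+)+\psi(x^-)}2\,d\sigma(u).
\end{equation}
Taking $\psi=x_1$ and using the second identity in \eqref{a}, we get
\begin{equation}\label{b}
\int\E_uf\,d\sigma=b+\delta,\qquad\int\E_ug\,d\sigma=b-\delta .
\end{equation}

By a \emph{needle mean} we shall understand the mean $\E$ on a compact interval with respect to a probability density proportional to $\ell^{n-2}$, where $\ell$ is positive and affine. This class is preserved by affine changes of variable, including reflections, and by conditioning on a subinterval. We use the localization lemma of Lov\'asz and Simonovits in the following form.

\smallskip
\emph{If $F_1,F_2$ are bounded and continuous on $\Pi_u$ and $\E_uF_i>0$ for $i=1,2$, then there are $y_0,y_1\in\Pi_u$ and a needle mean on $[0,1]$ such that $\E F_i((1-t)y_0+ty_1)>0$ for $i=1,2$.}
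\smallskip

The usual statement (\cite{LS}; see \cite[Lemma 2.1]{KLS}) concerns lower semicontinuous integrable functions on $\R^{n-1}$ with positive integrals, and gives $y_0,y_1\in\R^{n-1}$ and $\ell\ge0$. To apply it, extend $F_i$ by a large negative constant to the boundary of $\Pi_u$ and by $0$ outside the closure. Discarding the part of the resulting segment that is not in $\Pi_u$ does not decrease the integrals. After shortening the rest slightly, we have $y_0,y_1\in\Pi_u$ and $\ell>0$.

Put $\Phi(s)=\int_0^s\Psi$ and
$$
J(p)=\E p^2-2\Phi(\E p),\qquad J_u(p)=\E_up^2-2\Phi(\E_up).
$$
In view of \eqref{a} and \eqref{b}, inequality \eqref{main} will follow from the concavity of $\Psi$ and the inequality $J_u(f)\le J_u(g)$. Lemmas \ref{shape}--\ref{needle} establish the former and the one-dimensional version of the latter. Lemma \ref{product} is the one-dimensional version of \eqref{HH}, and Lemma \ref{moments} is all that is needed for \eqref{plane}. These three parts can be read separately.

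\section{Six one-dimensional lemmas}

\begin{lemma}\label{shape}
The function $\Psi$ is well defined, continuous, increasing, and concave. Moreover, $a_z\le\Psi(b_z)$ for all $z\ge0$.
\end{lemma}

\begin{proof}
This is clear for $n=2$, so let $n\ge3$. For $z>0$, the derivative of $b_z$ is the covariance of the strictly increasing functions $t$ and $\frac{(n-2)t}{1-t+zt}$ with respect to the normalized weight $(1-t+zt)^{n-2}$. Hence it is positive. The same argument with the weight $t(1-t+zt)^{n-2}$ shows that $a_z$ increases.

Integrating the derivative of $t^j(1-t+zt)^{n-1}$ for $j=1,2$, we obtain
$$
m_0-n(1-z)m_1=z^{n-1}=2m_1-(n+1)(1-z)m_2 .
$$
The first equality shows that the derivative of $b_z$ at $0$ is $\frac1n$. Thus the curve $\Gamma=\{(b_z,a_z):z\ge0\}$ is the graph of a smooth function. Eliminating $1-z$ gives
$$
2nb_z-(n+1)a_z=\frac{z^{n-1}}{m_0}\bigl(n-(n+1)a_z\bigr).
$$
So $\Gamma$ is tangent to the line $a=\frac{2n}{n+1}b$ at $z=0$. Since $a_z\le\frac23<\frac n{n+1}$ for $z\le1$, we also have
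\begin{equation}\label{left}
a_z<\tfrac{2n}{n+1}\,b_z\qquad(0<z\le1).
\end{equation}
In particular, $\Gamma$ does not lie on a line.

We claim that, for any real $\lambda$ and $\mu$,
\begin{equation}\label{three}
a_z-\lambda b_z-\mu\quad\text{has at most three zeros in }(0,\infty),
\end{equation}
counted with multiplicity. The polynomial
$$
M_j(z)=(1-z)^{j+1}m_j(z)=\int_z^1(1-\xi)^j\xi^{n-2}\,d\xi
$$
contains only the powers $z^0$ and $z^{n-1},\dots,z^{n-1+j}$. Hence the non-zero polynomial
$$
(1-z)^4m_0m_1(a_z-\lambda b_z-\mu)=M_0M_2-\lambda M_1^2-\mu(1-z)M_0M_1
$$
contains only the exponents $0$, $1$, $n-1$, $n$, $n+1$, $2n-2$, $2n-1$, $2n$. By Descartes' rule of signs, it has at most seven positive zeros. The factor $(1-z)^4$ accounts for four of them, and \eqref{three} follows.

Next, let $v_z=a_zb_z-b_z^2$ be the variance of $t$ for the weight $(1-t+zt)^{n-2}$, and put
$$
Q(z)=b_z(1+2b_z-3a_z)=b_z(1-b_z)-3v_z .
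$$
The reflection $t\mapsto1-t$ shows that $Q(1/z)=Q(z)$. Since $Q(1)=0$, this zero is at least double, so $\Gamma$ is tangent to the line $a=\frac{1+2b}3$ at $z=1$. Any other positive zero would come together with its reciprocal, contrary to \eqref{three}. As $Q(0)=\frac{(n-1)(n-2)}{n^2(n+1)}>0$, we conclude that
\begin{equation}\label{right}
a_z<\tfrac{1+2b_z}3\qquad(z\ge0,\ z\ne1).
\end{equation}
This proves the last assertion of the lemma.

The two tangencies show that $\Psi$ is continuously differentiable, so it suffices to check concavity on $[\frac1n,\frac12]$. If it fails, then a linear piece of the least concave majorant provides an affine function $L\ge\Psi$ on this interval with $L=\Psi$ at two points $s_1<s_2$. If $s_1=\frac1n$, then $L'\ge\frac{2n}{n+1}$, so $\Psi(s_2)\ge\frac{2n}{n+1}s_2$, contrary to \eqref{left}. If $s_2=\frac12$, then $L'\le\frac23$, so $\Psi(s_1)\ge\frac{1+2s_1}3$, contrary to \eqref{right}. Thus both points are interior, and the graph of $L$ is tangent to $\Gamma$ at both. This contradicts \eqref{three}. Hence $\Psi$ is concave, and $\Psi'\ge\frac23$ everywhere.
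\end{proof}

In Lemmas \ref{affine}--\ref{product}, $\E$ is an arbitrary needle mean on $[0,1]$.

\begin{lemma}\label{affine}
If $h$ and $q$ are affine, $0\le h\le1$, and $q\ge0$, then $\E(hq)\le\Psi(\E h)\,\E q$.
\end{lemma}

\begin{proof}
After a reflection, $h(t)=\mu+\lambda t$ with $\lambda,\mu\ge0$ and $\lambda+\mu\le1$. The weight is proportional to $(1-t+zt)^{n-2}$ for some $z>0$. Since $\E t^2\ge(\E t)^2$, we have
$$
\E t^2=a_z\E t,\qquad \E\, t(1-t)\le b_z\E(1-t)\le a_z\E(1-t).
$$
The function $q$ is a non-negative combination of $t$ and $1-t$, so $\E(hq)\le(\mu+\lambda a_z)\E q$. By Lemma \ref{shape},
$$
\mu+\lambda a_z\le\mu\Psi(1)+\lambda\Psi(b_z)+(1-\lambda-\mu)\Psi(0)\le\Psi(\mu+\lambda b_z)=\Psi(\E h).
$$
\end{proof}

In \cite{MRTY}, a quadratic functional is differentiated along a family of functions with one corner, and its convexity is used to pass to general functions. We use the same rotation of a side, but apply it to a maximizer, which requires no convexity of $J$.

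\begin{lemma}\label{chord}
Let $f:[0,1]\to[0,1]$ be continuous and concave, and let $L$ be the affine function equal to $f$ at $0$ and $1$. Then $J(f)\le J(L)$.
\end{lemma}

\begin{proof}
By approximation, we may assume that $f$ is the minimum of $N$ affine functions. Let $\mathcal F$ be the set of all functions $p$ with $L\le p\le f$ that are minima of at most $N$ affine functions. Their slopes lie between the two end slopes of $f$, so $\mathcal F$ is compact in $C[0,1]$. Fix $\varepsilon>0$ and let $p$ maximize $J(p)-\varepsilon\E p$ on $\mathcal F$. It is enough to show that $p=L$, since we can then let $\varepsilon\to0$ in $J(f)-\varepsilon\E f\le J(L)-\varepsilon\E L$.

Suppose that $p\ne L$. Let $I_1,\dots,I_k$, $k\ge2$, be the maximal intervals on which $p$ is affine, from left to right, and let $\mu_i$ be the conditional mean of $p$ on $I_i$. If the slope on $I_i$ is non-negative, then $p$ is non-decreasing on $I_1\cup\dots\cup I_i$, so $\mu_i\ge\mu_1$. If it is negative, then, similarly, $\mu_i\ge\mu_k$. Thus $\E p\ge\min(\mu_1,\mu_k)$, and after a reflection we may assume that $\mu_1\le\E p$.

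The slope $\lambda$ of $p$ on $I_1$ is strictly larger than the slope of $L$. Therefore
$$
p_\tau(t)=\min\bigl(p(t),\,p(0)+(\lambda-\tau)t\bigr)
$$
belongs to $\mathcal F$ for small $\tau>0$ (the new affine function replaces the first one). As $\tau\to0$, the quotient $(p-p_\tau)/\tau$ stays in $[0,1]$ and tends pointwise to $q=t\mathbf 1_{I_1}$. Hence
$$
\frac d{d\tau}\Big|_{\tau=0+}\bigl(J(p_\tau)-\varepsilon\E p_\tau\bigr)=2\Psi(\E p)\,\E q-2\E(pq)+\varepsilon\E q .
$$
Lemma \ref{affine}, applied on $I_1$, gives $\E(pq)\le\Psi(\mu_1)\E q\le\Psi(\E p)\E q$. So the derivative is positive, contrary to the choice of $p$.
\end{proof}

\begin{lemma}\label{needle}
Let $0\le g\le f\le1$ be continuous on $[0,1]$, with $g$ convex and $f$ concave. Then $J(f)\le J(g)$.
\end{lemma}

\begin{proof}
Assume that $f(0)\le f(1)$, and let $L$ be as in Lemma \ref{chord}. We first find an affine function $h$ such that
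$$
0\le h\le L,\qquad\E h=\E g,\qquad\E h^2\le\E g^2 .
$$
If $\E g\le f(0)$, take the constant $h=\E g$. Otherwise, let $h$ be the increasing affine function with $h(0)=f(0)$ and $\E h=\E g$. The convex function $g-h$ is non-positive at $0$ and has mean zero, so it is non-negative at $1$. Thus $h(1)\le g(1)\le f(1)$, and $h\le L$. The set $\{g\le h\}$ is an interval $[0,t_0]$, whence
$$
\E g^2-\E h^2\ge2\E\bigl[h(g-h)\bigr]=2\E\bigl[(h-h(t_0))(g-h)\bigr]\ge0 .
$$

Now put $q=L-h$ and $h_s=h+sq$ for $0\le s\le1$. By Lemma \ref{affine},
$$
\frac d{ds}J(h_s)=2\E(h_sq)-2\Psi(\E h_s)\,\E q\le0 .
$$
Together with Lemma \ref{chord}, this yields $J(f)\le J(L)\le J(h)\le J(g)$.
\end{proof}

For a constant weight and concave $\varphi,\eta$, the conclusion of the next lemma is the classical Gr\"uss--Barnes inequality. In our application, $\eta$ need not be concave.

\begin{lemma}\label{product}
Let $\varphi,\eta\ge0$ be continuous on $[0,1]$. Suppose that $\alpha=\varphi\eta$ is Lipschitz and that, for almost all $s$ and all $t$,
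\begin{equation}\label{two}
\varphi(s)\eta(t)+\varphi(t)\eta(s)\le2\alpha(s)+(t-s)\alpha'(s).
\end{equation}
Then $\E\varphi\,\E\eta\le\frac32\E\alpha$.
\end{lemma}

\begin{proof}
Write the density of the needle mean as $\rho=e^{-U}$. The function $U$ is smooth, convex, and either constant or strictly monotone. Put
$$
\kappa(x)=\min\bigl(2,\max(0,1-\tfrac x4)\bigr),\qquad X=U(t)-U(s),\qquad Y=(t-s)U'(s).
$$
By convexity, $Y\le X$. By monotonicity, $Y\ge0$ when $X>0$.

Multiply \eqref{two} by $\kappa(X)\rho(s)\rho(t)\ge0$ and integrate over $[0,1]^2$. The left-hand side of \eqref{two} is symmetric in $s,t$, and $\kappa(X)+\kappa(-X)=2$, so
$$
2\,\E\varphi\,\E\eta\le\iint\kappa(X)\bigl[2\alpha(s)+(t-s)\alpha'(s)\bigr]\rho(s)\rho(t)\,ds\,dt .
$$
Integrate by parts in $s$. The boundary term $\bigl[(t-s)\kappa(X)\rho(s)\alpha(s)\bigr]_{s=0}^{s=1}$ is non-positive, and we obtain
$$
2\,\E\varphi\,\E\eta\le\iint B\,\alpha(s)\rho(s)\rho(t)\,ds\,dt,\qquad B=3\kappa(X)+Y\bigl(\kappa(X)+\kappa'(X)\bigr).
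$$
It remains to check that $B\le3$ when $X\ne\pm4$. If $X<-4$, then $B=6+2Y<0$. If $X>4$, then $B=0$. If $|X|<4$, then
$$
B=3-\frac{3X}4+Y\,\frac{3-X}4 .
$$
For $X\le3$, the inequality $Y\le X$ gives $B\le3-\frac{X^2}4$. For $X>3$, the inequality $Y\ge0$ gives $B\le3-\frac{3X}4<3$.
\end{proof}

The last lemma consists of two classical moment bounds for decreasing densities. Such densities were used to compare the area and perimeter measures, in a different problem, by Kukushkin \cite{K}.

\begin{lemma}\label{moments}
Let $q$ be convex on a bounded open interval, with $0\le q\le1$ and $\inf q=0$. If $\E$ is the unweighted mean, then $\frac43(\E q)^2\le\E q^2\le\frac23\E q$.
\end{lemma}

\begin{proof}
For $0<s\le1$, the set $\{q\le s\}$ is a non-empty interval whose length is concave in $s$. Hence $T(s)=\E\mathbf 1_{\{q>s\}}$ is convex, $0\le T\le1$, and $T(1)=0$. We have $\gamma:=\E q=\int_0^1T\le\frac12$ and $\E q^2=2\int_0^1sT(s)\,ds$. We may assume that $\gamma>0$. The functions
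$$
T_1(s)=\max\bigl(0,1-\tfrac s{2\gamma}\bigr),\qquad T_2(s)=2\gamma(1-s)
$$
also have integral $\gamma$. By the convexity of $T$, each of the differences $T-T_1$ and $T_2-T$ is non-positive up to some point and non-negative after it. Therefore
$$
\tfrac23\gamma^2=\int_0^1sT_1\,ds\le\int_0^1sT\,ds\le\int_0^1sT_2\,ds=\tfrac13\gamma .
$$
\end{proof}

\section{Proof of inequality (\ref{main})}

Since $\Omega$ lies in the slab, $0\le g<f\le1$ on $\Pi_u$. Suppose that $J_u(f)>J_u(g)$. Put $\gamma=\E_ug$, and choose $\beta>\E_uf$ so that $\E_uf^2-2\Phi(\beta)>J_u(g)$. Then the functions
$$
F_1=\beta-f,\qquad F_2=f^2-2\Phi(\beta)-g^2+2\Phi(\gamma)+2\Psi(\gamma)(g-\gamma)
$$
have positive means over $\Pi_u$. By localization, $\E F_1>0$ and $\E F_2>0$ for a needle mean on some segment in $\Pi_u$. Since $\Phi$ is increasing and convex,
$$
\Phi(\E f)\le\Phi(\beta),\qquad\Phi(\gamma)+\Psi(\gamma)(\E g-\gamma)\le\Phi(\E g).
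$$
It follows that $0<\E F_2\le J(f)-J(g)$, contrary to Lemma \ref{needle}.

Thus $J_u(f)\le J_u(g)$. By \eqref{a}, this means that
$$
a\le\frac{\Phi(\E_uf)-\Phi(\E_ug)}{\E_uf-\E_ug}=\int_0^1\Psi\bigl((1-r)\E_ug+r\E_uf\bigr)\,dr .
$$
We integrate with respect to $\sigma$. Using \eqref{b} and applying Jensen's inequality twice, we get
$$
a\le\int_0^1\Psi\bigl(b+(2r-1)\delta\bigr)\,dr\le\Psi(b),
$$
which is \eqref{main}.

To derive the two consequences stated in the introduction, use a similarity to make a given direction equal to $e_1$ and the corresponding support hyperplanes equal to $x_1=0$ and $x_1=1$. By concavity, $\Psi(b)\le\min\bigl(\frac{2n}{n+1}b,\frac{1+2b}3\bigr)$. So \eqref{main} gives
$$
a+\tfrac{2n}{n-1}(b-a)\ge0,\qquad a-2(b-a)\le1 .
$$
Since the direction is arbitrary, both ends of the segment in \eqref{segment} lie in every support half-space of $\Omega$. This proves \eqref{segment}.

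Next, $\max_{[0,1]}(\Psi(s)-s)=D_n$ by Lemma \ref{shape}. For $n\ge3$, the maximum is attained inside the middle piece, because $\frac{2n}{n+1}>1>\frac23$. By \eqref{three}, it is attained at a single point $s_n$, and $\Psi''(s_n)\ne0$. Hence $\Psi(s)-s\le D_n-3c_n(s-s_n)^2$ on $[0,1]$ for some $c_n>0$. The same bound holds for $n=2$, where $\Psi(s)-s=\frac16-\frac13|s-\frac12|$. The mean of $(s-s_n)^2$ over $[b-\delta,b+\delta]\subset[0,1]$ is at least $\delta^2/3$. Applying \eqref{main} to $\Omega$ and to its reflection, we obtain $|a-b|\le D_n-c_n\delta^2$.

\section{Proof of inequality (\ref{HH})}

Fix $u$. For $y\in\Pi_u$, let $\varphi(y)$ be the length of the chord $[x^-(y),x^+(y)]$, let $\eta(y)$ be the mean of $\psi$ over this chord, and put $\alpha=\varphi\eta$. These functions are bounded and continuous. By the concavity of $\psi$ and by Fubini's theorem,
$$
\frac{\psi(x^+)+\psi(x^-)}2\le\eta,\qquad\frac1{|\Omega|}\int_\Omega\psi=\frac{\E_u\alpha}{\E_u\varphi}.
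$$
In view of \eqref{cauchy}, it suffices to prove that
\begin{equation}\label{goal}
\E_u\eta\le\frac32\cdot\frac{\E_u\alpha}{\E_u\varphi}.
\end{equation}

Let $y,y'\in\Pi_u$ and $0\le\tau\le1$. The chord over $(1-\tau)y+\tau y'$ contains the segment with ends $(1-\tau)x^\pm(y)+\tau x^\pm(y')$. This segment has length $(1-\tau)\varphi(y)+\tau\varphi(y')$, and, by concavity, the mean of $\psi$ over it is at least $(1-\tau)\eta(y)+\tau\eta(y')$. Since $\psi\ge0$ on the rest of the chord,
\begin{equation}\label{mix}
\alpha\bigl((1-\tau)y+\tau y'\bigr)\ge\bigl((1-\tau)\varphi(y)+\tau\varphi(y')\bigr)\bigl((1-\tau)\eta(y)+\tau\eta(y')\bigr).
\end{equation}
By the Cauchy--Schwarz inequality, it follows that $\sqrt\alpha$ is concave. So $\alpha$ is Lipschitz on every closed segment in $\Pi_u$. Also, \eqref{mix} is an equality at $\tau=0$. Comparing the derivatives there, we see that the restrictions of $\varphi,\eta,\alpha$ to any such segment satisfy \eqref{two}.

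If \eqref{goal} fails, choose $\lambda$ strictly between its two sides. Then $\eta-\lambda$ and $\lambda\varphi-\frac32\alpha$ have positive means over $\Pi_u$. Localization gives a segment and a needle mean for which
$$
\E\varphi\,\E\eta>\lambda\,\E\varphi>\tfrac32\,\E\alpha .
$$
This contradicts Lemma \ref{product}, and \eqref{HH} is proved.

\section{Proof of inequality (\ref{plane})}

Let $n=2$. Both sides of \eqref{plane} are homogeneous of degree one, so we may assume that $\theta=e_1$ and that the projection of $\Omega$ to the first axis is $[0,1]$. After a reflection, we may also assume that $a\ge b$. For each $u$, Lemma \ref{moments} applies to $1-f$ and to $g$ on the interval $\Pi_u$. Write $\E_uf=\frac12+\xi$ and $\E_ug=\frac12-\zeta$. The variances of $f$ and $g$ on $\Pi_u$ then satisfy
\begin{align*}
\Var f&\le\tfrac23\bigl(\tfrac12-\xi\bigr)-\bigl(\tfrac12-\xi\bigr)^2=\tfrac1{12}+\tfrac13\xi-\xi^2,\\
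\Var g&\ge\tfrac13\bigl(\tfrac12-\zeta\bigr)^2=\tfrac1{12}-\tfrac13\zeta+\tfrac13\zeta^2 .
\end{align*}
Since $\xi^2+\frac13\zeta^2=\frac14(\xi+\zeta)^2+\frac1{12}(3\xi-\zeta)^2$, it follows that
$$
\Var f-\Var g\le\tfrac13(\xi+\zeta)-\tfrac14(\xi+\zeta)^2 .
$$
Now $\xi+\zeta=\E_u(f-g)>0$, so \eqref{a} gives
$$
a-\frac{\E_uf+\E_ug}2=\frac{\Var f-\Var g}{2(\xi+\zeta)}\le\frac16-\frac{\E_u(f-g)}8 .
$$
Integrating with respect to $\sigma$ and using \eqref{b}, we arrive at $a-b\le\frac16-\frac\delta4$, as required.

\section{Concluding remarks}

The bodies in the converse to \eqref{range} are not required to touch the two hyperplanes bounding the slab. The wedges $W_{z,\varepsilon}$ do touch them, so the bound $a\le\Psi(b)$ remains sharp under this requirement at least along the arc $\frac1n\le b\le\frac12$. Further restrictions then appear, such as $\frac1{n+1}\le a\le\frac n{n+1}$, and we have not determined the whole range in that setting.

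For $n\ge3$, the term that we subtract from \eqref{known} is quadratic in $|\Omega|/|\partial\Omega|$, whereas in the plane it is linear. We do not know whether \eqref{plane}, with $D_n$ in place of $\frac16$ and the same coefficient $\frac14$, holds in all dimensions.

\end{document}
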